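# A short proof of Eynard's matrix model for plane partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard showed that the generating function of non-intersecting lattice paths in an arbitrary domain, and hence of plane partitions, equals an integral over a chain of matrices. We prove this without diagonalizing the integration variables, integrating over the unitary group, or expanding a determinant. Each link of the chain is a convolution operator. A two-step differentiation shows that, after multiplication by the Vandermonde product, this operator shifts each eigenvalue by ±1/2. The zeros of the Vandermonde product then forbid collisions. The argument also gives the integral a precise meaning and determines the constant in the theorem.

## 1. The theorem

### Paths

Fix integers $N,T\ge1$ and real numbers $b_1>\dots>b_N$ with integer differences. For $0\le t\le T$ put $\Lambda_t=b_1+\frac{T-t}{2}+\mathbb Z$. A *configuration at time $t$* is a strictly decreasing $N$-tuple in $\Lambda_t$. A *family* is a sequence of configurations $h=(h(0),\dots,h(T))$ with
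$$h(T)=b,\qquad h(t)-h(t-1)\in\{\pm\tfrac12\}^N .$$
Thus a family consists of $N$ non-intersecting paths ending at $b$. Given complex numbers $\alpha_t,\beta_t$, put
$$p_t(s)=\alpha_t^{\#\{i:\,s_i=1/2\}}\,\beta_t^{\#\{i:\,s_i=-1/2\}},\qquad p(h)=\prod_{t=1}^Tp_t\big(h(t)-h(t-1)\big).$$

Every family stays in the finite set of sites
$$\Omega=\Big\{(x,t):\ 0\le t\le T,\ x\in\Lambda_t,\ b_N-\tfrac{T-t}2\le x\le b_1+\tfrac{T-t}2\Big\}.$$
Fix a configuration $a$ at time $0$, and any domain $D\subset\Omega$ containing the sites $(a_i,0)$ and $(b_i,T)$. Fix $q\ne0$ and a value of $\log q$. The partition function is
$$Z(D)=\sum_{h\text{ in }D,\ h(0)=a}q^{\sum_{i,t}h_i(t)}\,p(h).$$
This is $Z_N(\mathcal D;q,\alpha,\beta)$ of [1], with time shifted to start at $0$, $a_i=h_i(\mu)$ and $b_i=h_i(\nu)$.

### Potentials

Eynard attaches to $D$ two sets $E$ and $S$ with $E\subset\Omega\setminus D\subset S\subset\Omega$. The *shadow* $S$ consists of the sites inaccessible to particles moving in $D$. The *minimal defect* $E$ is the smallest subset of $\Omega\setminus D$ that casts the same shadow. We use only the following consequence of these definitions:
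$$\text{a family that starts at $a$ and avoids $E$ also avoids $S$.}\tag{1}$$
Any pair with this property will do, for example $E=S=\Omega\setminus D$.

Write $g_t=e^{-V_t}$ for the exponentiated potentials, so that $e^{-\operatorname{Tr}V_t(M)}=\det g_t(M)$. They are functions $\mathbb R\to\mathbb C$ subject to Eynard's conditions:

* For $0<t<T$: $g_t(x)=0$ if $(x,t)\in E$, and $g_t(x)=1$ if $(x,t)\in D\setminus S$.
* For $(x,0)\in\Omega$: $g_0(x)\neq0$ exactly when $x\in\{a_1,\dots,a_N\}$.

The potential $V_T$ is left unspecified in [1] and contributes only a constant factor, so we take $g_T=1$. We assume that the $g_t$ are continuous, with no condition on their growth. All the examples in [1] are entire, and Section 5 relaxes continuity as well.

### The matrix integral

Let $H_N$ be the space of Hermitian $N\times N$ matrices, and let $dM$ be Lebesgue measure for the inner product $\operatorname{Tr}MM'$. For $R=\mathrm iY\in\mathrm iH_N$ put $dR=(2\pi)^{-N^2}dY$. Set
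$$w_t(r)=\alpha_te^{-r/2}+\beta_te^{r/2},\qquad G_t(M)=q^{\operatorname{Tr}M}\det g_t(M).$$
Eynard's integral is
$$\mathcal Z=\int\ \prod_{t=0}^TG_t(M_t)\ \prod_{t=1}^T\det w_t(R_t)\,e^{\operatorname{Tr}R_t(M_t-M_{t-1})}\,dR_t\,dM_{t-1}.\tag{2}$$
Here $M_0,\dots,M_{T-1}\in H_N$ and $R_1,\dots,R_T\in\mathrm iH_N$, while $M_T=\operatorname{diag}b$ is fixed. The integral is oscillatory even for $N=1$. Section 3 says how it is to be read.

Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

**Theorem 1** (Eynard [1, Theorem 3.1]).
$$\mathcal Z=\frac{\Delta(a)}{\Delta(b)}\ \prod_{i=1}^Ng_0(a_i)\ Z(D).$$

With these measures, the constant $C_{N,T}$ of [1] is therefore $1$.

Call a function on $H_N$ *invariant* if it is unchanged by unitary conjugation. Our proof gives the following more general statement at no extra cost.

**Theorem 2.** For arbitrary continuous invariant functions $G_0,\dots,G_T$, the integral (2) exists in the sense of Section 3, and
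$$\Delta(b)\,\mathcal Z=\sum_{\text{families }h}\Delta\big(h(0)\big)\,p(h)\prod_{t=0}^TG_t\big(\operatorname{diag}h(t)\big).\tag{3}$$

## 2. Earlier proofs and what is new

Eynard's proof has four stages:

1. Diagonalize all $2T$ matrices, using Weyl's integration formula.
2. Evaluate the $2T$ angular integrals by the Harish-Chandra–Itzykson–Zuber (HCIZ) formula [4, 5].
3. Expand the resulting pairs of determinants and integrate them, obtaining determinants of delta functions.
4. Reorder the eigenvalues and identify these determinants with non-intersecting steps.

The later accounts by Ooguri, Sułkowski and Yamazaki [2, §4.2] and by Eynard and Kozçaz [3, §4.1] run the argument in the opposite direction. They start from the Lindström–Gessel–Viennot determinant and then invoke HCIZ. I know of no earlier proof that avoids HCIZ, which is itself a substantial theorem; see [6] for a survey of its proofs.

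**What is new** is a proof that uses none of these four stages. Its idea is as follows. Integrating over $R_t$ and $M_{t-1}$ applies the operator $\det w_t(\partial)$ to a function of a matrix. On invariant functions, multiplication by $\Delta$ turns this operator into
$$\prod_{i=1}^N\big(\alpha_te^{-\partial_i/2}+\beta_te^{\partial_i/2}\big),$$
which moves each particle by $\pm\frac12$. The factor $\Delta$ vanishes when two particles collide.

The statement about operators is Lemma 3, proved below from the product rule. At the formal level of the earlier derivations, that lemma and the last two paragraphs of Section 4 are the whole proof. The remaining material gives the integral a rigorous meaning and justifies the calculation. It uses only Fourier inversion, Weierstrass approximation and the Paley–Wiener theorem.

**Credit.** Lemma 3 is not new. It is the polynomial $\mathfrak{gl}_N$ case of Harish-Chandra's theorem on radial parts, and the commutator device in its proof is also his [4]. In his work it is the algebraic first step towards HCIZ. One must then average over the group, solve a system of differential equations and determine a constant. The point here is that Eynard's theorem follows directly from the first step.

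The case of the Laplacian is the free-fermion reduction of Brézin, Itzykson, Parisi and Zuber [7]. Convolution formulas like Lemma 4 are known for sums of random matrices, where Kuijlaars and Román [8] derive them from the Weyl and HCIZ formulas. The use of $\Delta$ to remove collisions is familiar from non-colliding random walks [9].

## 3. The meaning of the integral

As in [1], the $R$-integrals are done first. Write $\hat k(r)=\int e^{-rs}k(s)\,ds$. Then $w_t$ is the transform of $\alpha_t\delta(s-\frac12)+\beta_t\delta(s+\frac12)$, and we read these delta functions as limits of bumps.

Choose $\rho\in C_c^\infty(\mathbb R)$ with $\int\rho=1$, and put
$$\rho_\varepsilon(s)=\varepsilon^{-1}\rho(s/\varepsilon),\qquad k_t^\varepsilon(s)=\alpha_t\,\rho_\varepsilon(s-\tfrac12)+\beta_t\,\rho_\varepsilon(s+\tfrac12).$$
Let $\mathcal Z^\varepsilon$ be the integral (2) with $w_t(r)$ replaced by $\widehat{k_t^\varepsilon}(r)=w_t(r)\hat\rho(\varepsilon r)$. We define
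$$\mathcal Z=\lim_{\varepsilon\downarrow0}\mathcal Z^\varepsilon .$$
The proof will show that the limit exists and does not depend on $\rho$. Section 5 shows that for smooth weights it equals the unregularized integral in the sense of distributions.

To see that $\mathcal Z^\varepsilon$ is well defined, take any $k\in C_c^\infty(\mathbb R)$ and put
$$W(R)=\det\hat k(R),\qquad K(A)=\int_{\mathrm iH_N}W(R)\,e^{\operatorname{Tr}RA}\,dR\quad(A\in H_N).\tag{4}$$
The function $W$ is entire in the entries of $R$, and equals $\prod_j\hat k(r_j)$, where the $r_j$ are the eigenvalues of $R$. Hence it is $O(e^{C\|R\|})$. On $\mathrm iH_N$, where $\|R\|=\max|r_j|$, it decays faster than any power of $\|R\|$.

The Paley–Wiener theorem [10, Ch. III, §4] states that if an entire function on $\mathbb C^n$ is $O(e^{C|z|})$ and square integrable on $\mathbb R^n$, then its Fourier transform has compact support. So $K$ is a continuous invariant function with compact support. By Fourier inversion and analytic continuation,
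$$\int_{H_N}K(A)\,e^{-\operatorname{Tr}RA}\,dA=W(R)\qquad\text{for every complex matrix }R.\tag{5}$$

Let $K_t^\varepsilon$ be the kernel (4) for $k=k_t^\varepsilon$. The $R_t$-integral in $\mathcal Z^\varepsilon$ equals $K_t^\varepsilon(M_t-M_{t-1})$. Since $M_T$ is fixed, the $M$-integrals run over a compact set. Thus
$$\mathcal Z^\varepsilon=F_T^\varepsilon(\operatorname{diag}b),\qquad\text{where}\quad F_0^\varepsilon=G_0,\quad F_t^\varepsilon=G_t\cdot\big(K_t^\varepsilon*F_{t-1}^\varepsilon\big).\tag{6}$$
Each $F_t^\varepsilon$ is continuous and invariant.

## 4. The proof

For a function $F$ of a matrix and $x\in\mathbb R^N$, put
$$\bar F(x)=F(\operatorname{diag}x),\qquad JF=\Delta\,\bar F .$$
An *invariant polynomial* is a polynomial in the $N^2$ entries $M_{ij}$ that is unchanged by conjugation by $GL_N(\mathbb C)$. Write $\partial_{ij}=\partial/\partial M_{ij}$ and $\partial_i=\partial/\partial x_i$. The operator $P(\partial)$ is obtained from a polynomial $P(M)$ by the substitution $M_{ij}\mapsto\partial_{ji}$. Likewise $\bar P(\partial)$ is obtained from $\bar P(x)$ by $x_i\mapsto\partial_i$.

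**Lemma 3.** If $P$ and $F$ are invariant polynomials, then $J\big(P(\partial)F\big)=\bar P(\partial)\,JF$.

*Proof.* Let $L=\frac12\sum_{i,j}\partial_{ij}\partial_{ji}$ and $\ell=\frac12\sum_i\partial_i^2$. We first show that $JLF=\ell JF$.

Let $i\ne j$, and let $e_{ij}$ be the matrix unit. Differentiating $F\big(\exp(ue_{ij})M\exp(-ue_{ij})\big)=F(M)$ at $u=0$ gives
$$\sum_m\big(M_{jm}\partial_{im}-M_{mi}\partial_{mj}\big)F=0 .$$
Apply $\partial_{ji}$ and set $M=\operatorname{diag}x$. The result is
$$(x_i-x_j)\,\overline{\partial_{ij}\partial_{ji}F}=\partial_i\bar F-\partial_j\bar F .$$
Also $\ell\Delta=0$, because $\ell\Delta$ is antisymmetric and has lower degree than $\Delta$. Therefore
$$JLF=\Delta\,\ell\bar F+\Delta\sum_{i<j}\frac{\partial_i\bar F-\partial_j\bar F}{x_i-x_j}=\Delta\,\ell\bar F+\nabla\Delta\cdot\nabla\bar F=\ell(\Delta\bar F)=\ell JF .$$

Now we may assume that $P$ is homogeneous of degree $d$. Regard it as a multiplication operator. The derivation $\operatorname{ad}L=[L,\,\cdot\,]$ sends $M_{ij}\mapsto\partial_{ji}\mapsto0$. If it is applied $d$ times to a product of $d$ entries, the only surviving terms are the $d!$ terms in which each factor is hit once. The same holds for $\operatorname{ad}\ell$, which sends $x_i\mapsto\partial_i\mapsto0$. Hence
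$$(\operatorname{ad}L)^dP=d!\,P(\partial),\qquad(\operatorname{ad}\ell)^d\bar P=d!\,\bar P(\partial).$$
The operator $L$ preserves invariant polynomials, being the Laplacian of the invariant form $\operatorname{Tr}MM'$. So does multiplication by $P$. On invariant polynomials we have $JL=\ell J$ and $JP=\bar PJ$. So $J$ intertwines the two iterated commutators. ∎

**Lemma 4** (one link of the chain). Let $k$ and $K$ be as in (4). For every continuous invariant function $F$,
$$J(K*F)=k^{\otimes N}*JF,\qquad\text{where }k^{\otimes N}(y)=k(y_1)\cdots k(y_N).$$

*Proof.* $F(M)$ is a continuous symmetric function of the eigenvalues of $M$. At a given point, each side is an integral of this function over a compact set. By Weierstrass approximation and symmetrization, we may assume that it is a symmetric polynomial. Then $F$ is a polynomial in the traces $\operatorname{Tr}M^m$, so it is an invariant polynomial.

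Integrate Taylor's formula $F(M-A)=\exp\big(-\sum A_{ij}\partial_{ij}\big)F(M)$ against $K(A)$ and use (5). Do the same on $\mathbb R^N$ with $k^{\otimes N}$. This gives
$$K*F=W(\partial)F,\qquad k^{\otimes N}*JF=\prod_i\hat k(\partial_i)\,JF=\bar W(\partial)\,JF .$$
Only finitely many homogeneous terms of the Taylor series of $W$ contribute, and each is an invariant polynomial. Apply Lemma 3. ∎

**Proof of Theorem 2.** Put $f_t^\varepsilon=JF_t^\varepsilon$. By (6) and Lemma 4, $f_0^\varepsilon=\Delta\bar G_0$ and
$$f_t^\varepsilon(x)=\bar G_t(x)\sum_{s\in\{\pm1/2\}^N}p_t(s)\,\big(\rho_\varepsilon^{\otimes N}*f_{t-1}^\varepsilon\big)(x-s).\tag{7}$$
By induction on $t$, the functions $f_t^\varepsilon$ converge locally uniformly as $\varepsilon\downarrow0$ to the continuous functions given by
$$f_0=\Delta\bar G_0,\qquad f_t(x)=\bar G_t(x)\sum_{s\in\{\pm1/2\}^N}p_t(s)\,f_{t-1}(x-s).\tag{8}$$
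In particular $\mathcal Z$ exists and $\Delta(b)\mathcal Z=f_T(b)$. Every $f_t^\varepsilon$ contains the factor $\Delta$, so every $f_t$ vanishes wherever two coordinates are equal. If $x$ is a configuration at time $t$, its gaps are at least $1$, so $x-s$ is weakly decreasing. Thus either $x-s$ is a configuration at time $t-1$, or $f_{t-1}(x-s)=0$. Unfolding (8) from $f_T(b)$ therefore leaves exactly one term for each family, and their sum is (3). ∎

**Proof of Theorem 1.** Take $G_t(M)=q^{\operatorname{Tr}M}\det g_t(M)$ in (3). A family with a nonzero term starts at $a$, by the condition on $g_0$. It avoids $E$, by the condition on the other $g_t$ and because its endpoints lie in $D$. By (1) it avoids $S$, so it lies in $D$. Conversely, a family in $D$ that starts at $a$ avoids $E$, and hence avoids $S$. So $g_t(h_i(t))=1$ for all $t>0$, and its term in (3) is
$$\Delta(a)\prod_ig_0(a_i)\cdot q^{\sum_{i,t}h_i(t)}\,p(h).$$
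Summing over these families proves the theorem. ∎

## 5. Other readings of the integral

The proof is complete. The following remarks show that the conventions adopted above do not restrict the theorem.

**Smooth weights need no regularization.** Suppose that the $G_t$ are smooth, as they are when the $g_t$ are entire. The entire function $\det w_t(R)$ is $O(e^{C\|R\|})$ and is bounded on $\mathrm iH_N$. By Schwartz's form of the Paley–Wiener theorem [11, Ch. VII], the Fourier transform of such a function is a distribution with compact support. So the unregularized $R_t$-integral defines a compactly supported distribution $K_t^0$, and (6) makes sense at $\varepsilon=0$.

It gives the same value. Let $\kappa$ be the kernel (4) for $k=\rho$. It has compact support, and $\int\kappa=1$ by (5). Comparing Fourier transforms gives
$$K_t^\varepsilon=K_t^0*\kappa_\varepsilon,\qquad\kappa_\varepsilon(A)=\varepsilon^{-N^2}\kappa(A/\varepsilon).$$
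By induction, $F_t^\varepsilon\to F_t^0$ locally uniformly with all derivatives. Hence $\mathcal Z=F_T^0(\operatorname{diag}b)$.

**An ordinary iterated integral.** Still with smooth weights, multiply $G_0(M)$ by $\chi(\operatorname{Tr}M^2)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on a sufficiently large interval around $0$. By (3), this does not change $\mathcal Z$. Every $F_t^0$ is now smooth with compact support, so its Fourier transform is integrable. Thus (2) converges as an iterated Lebesgue integral in the order $M_0,R_1,M_1,\dots,R_T$, with the value given by the theorem.

**Discontinuous weights.** Theorem 2 remains true if each invariant $G_t$ is Borel and locally bounded, and $\bar G_t$ is continuous at the points of $\Lambda_t^N$.

Indeed, at a given point the two sides of Lemma 4 are integrals of $\bar F$ against compactly supported complex measures on $\{y_1\ge\dots\ge y_N\}$. These measures agree on continuous functions, so they are equal, and the lemma extends to locally bounded Borel $F$. Induction in (7) then gives $f_t^\varepsilon(y)\to f_t(x)$ as $(y,\varepsilon)\to(x,0)$, for each $x\in\Lambda_t^N$. This is all that the rest of the proof uses.

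In particular, $g_t$ may be the indicator function of a union of unit intervals centred at the allowed sites. Some regularity at the sites is unavoidable, since the integral does not see a change of $g_t$ on a null set.
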